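\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Din}{\Delta_{\mathrm{in}}}
\newcommand{\Dout}{\Delta_{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\mult}{mult}
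\DeclareMathOperator{\Avg}{Avg}

\begin{document}

\title{The degree threshold for Schur positivity of hyperforests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pawlowski proved that the chromatic symmetric function of a hyperforest is Schur positive if every vertex has degree at most $2$. We show that if all edges have at least $k$ vertices, the bound $2$ can be raised to $(1-o(1))4^{k-1}/k$, and that this is best possible, including the constant factor. The proof combines a local lemma in the group algebra of $S_n$ with limit theorems for random colorings. We also prove Taylor's conjecture that every hypertree, whatever its degrees, is positive in the fundamental quasisymmetric basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a hypergraph: a finite set $V$ of vertices and a set $E$ of edges, each edge being a subset of $V$ with at least two elements. A coloring $\kappa : V \to \NN$ is \emph{proper} if it is constant on no edge.

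\begin{defn}[\cite{stanley1,stanley2}]
The \emph{chromatic symmetric function} $X_H$ is the sum of the monomials $x_\kappa = \prod_{v \in V} x_{\kappa(v)}$ over all proper colorings $\kappa$.
\end{defn}

We call $H$ \emph{Schur positive} if every Schur coefficient $[s_\lambda]X_H$ is nonnegative. Among graphs, the main source of examples is Gasharov's theorem on incomparability graphs of $(\mathbf 3+\mathbf 1)$-free posets \cite{gasharov}, which Hikita strengthened to $e$-positivity \cite{hikita}. The conjectured extension to all claw-free graphs is false \cite{matherne-morales,prajapati}. For trees, even one vertex of degree three causes difficulty: the claw is not Schur positive, and three-legged spiders were classified only recently \cite{wang-wang}.

A hypergraph is a \emph{hyperforest} if its vertex-edge incidence graph is a forest, and a \emph{hypertree} if that graph is a tree. The \emph{degree} of a vertex is the number of edges containing it. Greedy coloring shows that a hyperforest is edge $d$-colorable exactly when its degrees are at most $d$. The following theorem settled a conjecture of Taylor \cite{taylor} on linear interval hypergraphs.

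\begin{thm}[Pawlowski \cite{pawlowski}] \label{thm:pawlowski}
Hyperforests of maximum degree at most $2$ are Schur positive.
\end{thm}

Let $d(k)$ be the largest $d$ such that every hyperforest with degrees at most $d$ and edges of size at least $k$ is Schur positive. Theorem~\ref{thm:pawlowski} says that $d(k) \geq 2$, and the claw gives $d(2) = 2$. As far as we know, no better lower bound was available for any $k$. We determine $d(k)$ asymptotically. Define the \emph{load} of a vertex $v$ to be
\[
\sum_{e \ni v} |e|\, 4^{1-|e|}.
\]

\begin{thm}[cf. Theorem~\ref{thm:signed} and Proposition~\ref{prop:star}] \label{thm:main} \leavevmode
\begin{enumerate}[(a)]
\item For each $b < 1$ there is a $k_0$ such that every hyperforest with edges of size at least $k_0$ and loads at most $b$ is Schur positive.
\item For each $b > 1$ and all large $k$, some hypertree with edges of size $k$ and loads at most $b$ is not Schur positive.
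\end{enumerate}
Consequently $d(k) = (1+o(1))\,4^{k-1}/k$ as $k \to \infty$.
\end{thm}

In part (a) the number of edges is unrestricted, and their sizes may vary.

\begin{ex}
Take $d$ edges of size $k$ which share one vertex and are otherwise disjoint, and color them properly at random with the colors $\pm 1$. Given the color of the center, the sum of all colors has mean about $\mp dk/2^{k-1}$ and variance about $dk$. Its distribution acquires two peaks once the mean exceeds the standard deviation, that is, once the load of the center exceeds $1$. This forces a negative Schur coefficient. Theorem~\ref{thm:main}(a) says that no other hyperforest and no other partition gives an asymptotically earlier obstruction.
\end{ex}

The threshold agrees asymptotically with the Kesten--Stigum bound \cite{kesten-stigum,ekps} for broadcasting a proper $2$-coloring along a hypertree. To prove (a), we take a minimal counterexample on $n$ vertices and treat $[s_\lambda]X_H$ in three ways, according to the longest row or column of $\lambda$.
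\begin{itemize}
\item If its length is at least $3n/4$, we use the Jacobi--Trudi identity and double counting (Section~\ref{sec:signed}).
\item If it is at most $10^{-4}n$, we work in $\CC[S_n]$ (Section~\ref{sec:short}). Bounding Schur coefficients by traces of positive semidefinite operators is Pawlowski's idea \cite{pawlowski}. The induction is modeled on the Lov\'asz local lemma and its polymer versions \cite{erdos-lovasz,scott-sokal}.
\item In between, we show that the coefficient is essentially the expected value of a Vandermonde determinant under a random coloring (Sections~\ref{sec:random} and~\ref{sec:long}). This is where $b<1$ is needed.
\end{itemize}

Above the threshold a weaker positivity survives. Taylor proved the next statement when all edges have prime size, and conjectured it in general \cite{taylor}.

\begin{thm}[cf. \S\ref{subsec:F}] \label{thm:F}
For every hyperforest $H$, the function $X_H$ is a nonnegative combination of fundamental quasisymmetric functions.
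\end{thm}

Our proof of Theorem~\ref{thm:main} gives no explicit $k_0$, and does not replace Theorem~\ref{thm:pawlowski} when small edges are present. Note that a vertex of degree $2$ in a graph has load exactly $1$. We do not know whether every hyperforest with loads at most $1$ is Schur positive, a statement which would contain both Theorem~\ref{thm:pawlowski} and Theorem~\ref{thm:main}(a).

\section{Signed hyperforests} \label{sec:signed}

\subsection{Minimal counterexamples}
Our notation for symmetric functions follows \cite{macdonald}, and $f^\lambda = \chi^\lambda(1)$. To treat rows and columns together, we enlarge the class of hyperforests.

\begin{defn}
A \emph{signed hyperforest} is a hyperforest $H$ with a sign $\theta_e = \pm 1$ on each edge. The \emph{weight} of a coloring $\kappa$ is the product of $1-\theta_e$ over the edges on which $\kappa$ is constant, and $X_H$ is the weighted sum of $x_\kappa$ over all colorings.
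\end{defn}

Ordinary hyperforests have all $\theta_e = 1$. Let $n = |V|$, and let $\type(S)$ be the partition listing the component sizes of $(V,S)$. Expanding the weight gives
\[
X_H = \sum_{S \subseteq E} p_{\type(S)} \prod_{e \in S} (-\theta_e),
\]
as in \cite{stanley2}. In particular,
\begin{equation} \label{eq:crude}
|[s_\lambda] X_H| \leq 2^{|E|} f^\lambda.
\end{equation}
Since $(V,S)$ has $n - \sum_{e \in S}(|e|-1)$ components, the involution $\omega$ acts on $X_H$ by replacing each $\theta_e$ with $(-1)^{|e|-1}\theta_e$.

Fix $b \in (0,1)$ until the end of Section~\ref{sec:long}. Say $H$ is \emph{$k$-admissible} if its edges have size at least $k$ and its loads are at most $b$. A \emph{leaf} is a vertex of degree at most $1$, and other vertices are \emph{inner}. Counting edges of the incidence forest shows that
\begin{equation} \label{eq:count}
\#\{\text{inner vertices}\} \leq |E| \leq \frac{n}{k-1}, \qquad \sum_{e} |e| \leq 2n.
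\end{equation}
For $U \subseteq V$, let $H[U]$ have vertex set $U$ and the signed edges of $H$ contained in $U$. Call $H$ \emph{critical} if it is not Schur positive, but everything obtained from it by deleting at least one edge or vertex is. Deletion preserves admissibility, so it suffices to show that no $k$-admissible $H$ is critical when $k$ is large.

\subsection{Shapes with a dominant row}
Write $f \succeq g$ if $f-g$ is Schur positive.

\begin{prop} \label{prop:dominant}
If $H$ is critical and $k$-admissible with $k \geq 9$, and $\lambda_1 \geq 3n/4$, then $[s_\lambda]X_H \geq 0$.
\end{prop}

\begin{proof}
Write $\lambda = (n-m,\mu)$. For $0 \leq i \leq m$, the coefficient of $x_0^{n-i}$ in $X_H(x_0,x_1,\ldots)$ is
\[
Y_i = \sum_{|U| = i} Y_U, \qquad Y_U = X_{H[U]} \prod_{e \cap U = \emptyset} (1-\theta_e).
\]
Each $Y_U$ here is Schur positive by criticality. Expanding the Jacobi--Trudi determinant along its first row gives $s_\lambda = \sum_j (-1)^j h_{n-m+j}\, s_{\mu/(1^j)}$, so
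\begin{equation} \label{eq:JT}
[s_\lambda] X_H = [s_\mu] \sum_{j=0}^m (-1)^j e_j Y_{m-j}.
\end{equation}

Let $|U| = i-1$ with $1 \leq i \leq m$. Call $v \notin U$ \emph{free} if it is a leaf of $H$ and is isolated in $H[U \cup v]$. In that case $Y_{U \cup v} \succeq \frac12 e_1 Y_U$. An edge not contained in $U$ is contained in $U \cup v$ for at most one $v$, so there are at least $n - m - 2|E| \geq n/2 \geq 2i$ free vertices. Summing over $U$ and free $v$ gives $iY_i \succeq i e_1 Y_{i-1}$. Hence
\[
e_j Y_{m-j} \succeq e_j e_1 Y_{m-j-1} \succeq e_{j+1} Y_{m-j-1} \qquad (0 \leq j < m),
\]
and grouping the terms of \eqref{eq:JT} in pairs finishes the proof.
\end{proof}

\section{Shapes with short rows and columns} \label{sec:short}

Set $\gamma = 10^{-4}$. In this section $H$ is critical and $k$-admissible, $V = [n]$, and elements of $\CC[S_n]$ are viewed as operators on the unitary irreducible representation indexed by $\lambda$. Traces are taken there, and $A \leq B$ means that $B-A$ is positive semidefinite. We use repeatedly that $\tr(AB) \geq 0$ when $A, B \geq 0$.

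A \emph{cluster} of $F \subseteq E$ is the union of a nonempty connected set of edges of $F$. By acyclicity, the cluster determines that set of edges.

\begin{lem} \label{lem:clusters}
A vertex $v$ lies in at most $11^t$ clusters of size $t$.
\end{lem}

\begin{proof}
Root the component of $v$ at $v$. Let $g_u$ be the sum of $11^{1-|T|}$ over $T = \{u\}$ and the clusters $T$ with top vertex $u$. Then $g_u = \prod_e \bigl(1 + \prod_{w \in e \setminus u} (g_w/11)\bigr)$, over the edges with top vertex $u$. Since $\ee/11 < 1/4$, induction from the bottom gives $g_u \leq \exp(\sum_{e \ni u} 4^{1-|e|}) \leq \ee$. Now take $u = v$.
\end{proof}

For $T \subseteq V$, let $c_T$ be the average of the $|T|$-cycles on $T$. For $F \subseteq E$ put
\[
\alpha_F = \sum_{S \subseteq F}\ \prod_{e \in S}(-\theta_e) \prod_{T} c_T, \qquad Z(F) = \tr \alpha_F = [s_\lambda] X_{(V,F)},
\]
where $T$ runs over the components of $(V,S)$. Let $V(F)$ be the union of the edges in $F$, and $F-T$ the set of edges of $F$ disjoint from $T$. Sorting by the component of a vertex $v$ gives
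\begin{equation} \label{eq:polymer}
\alpha_F = \alpha_{F-v} + \sum_{T \ni v} \pm\, c_T\, \alpha_{F-T},
\end{equation}
a sum over clusters of $F$.

\begin{lem} \label{lem:average}
If $F \neq E$ and $O \supseteq V(F)$, the average $\bar\alpha$ of the $S_O$-conjugates of $\alpha_F$ is positive semidefinite, and $\tr(A\alpha_F) = \tr(A\bar\alpha)$ whenever $A$ commutes with $S_O$.
\end{lem}

\begin{proof}
The element $\bar\alpha$ is central in $\CC[S_O]$, and acts on the irreducible indexed by $\nu$ as the scalar $[s_\nu]X_{(O,F)}/f^\nu$. This is nonnegative by criticality. The second claim is conjugation invariance of the trace.
\end{proof}

Let $P_A^+$ and $P_A^-$ be the orthogonal projections onto the trivial and sign isotypic components for $S_A$.

\begin{lem} \label{lem:hooks}
Let $\bar c_T$ be the average of $P_A^+ + P_A^-$ over the sets $A \subseteq T$ of size $a = \lfloor |T|/2 \rfloor$. Then $-\bar c_T \leq c_T \leq \bar c_T$.
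\end{lem}

\begin{proof}
Both elements are central in $\CC[S_T]$. On the irreducible indexed by $\nu$, the element $c_T$ acts by $\pm 1/f^\nu$ if $\nu$ is a hook and by $0$ otherwise, while $\bar c_T$ acts by $(f^{\nu/(a)} + f^{\nu/(1^a)})/f^\nu$. Every hook of size $|T|$ contains $(a)$ or $(1^a)$.
\end{proof}

\begin{prop} \label{prop:short}
If $k$ is large and $\lambda_1, \lambda_1' \leq \gamma n$, then $[s_\lambda]X_H > 0$.
\end{prop}

\begin{proof}
Let $\varphi(a) = 10^{-3\max(a - 10^4,\,0)}$. Since $22^2 < 10^3$, we may take $k$ so large that
\[
\sum_{t \geq k} 22^t \varphi(\lfloor t/2 \rfloor) \leq \gamma.
\]
An \emph{$F$-projection} is a product $P = P^{\pm}_{A_1} \cdots P^{\pm}_{A_p}$ with arbitrary signs, where the $A_i$ are disjoint subsets of $V \setminus V(F)$ and $2\sum |A_i| + |V(F)| \leq n$. Put $\Phi(P) = \prod \varphi(|A_i|)$. We prove the following by induction on $|F|$.
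\begin{enumerate}[(i)]
\item $Z(F) \geq \frac12 Z(F-v) > 0$ for every vertex $v$.
\item If $F \neq E$, then $\tr(P\alpha_F) \leq \Phi(P) Z(F)$ for every $F$-projection $P$.
\end{enumerate}
The proposition is (i) for $F = E$. Assume both statements for proper subsets of $F$.

Let $P$ be an $F$-projection, $v$ a vertex, and $P' \leq P$ an orthogonal projection commuting with the permutations of $V(F) \setminus v$. We claim that
\begin{equation} \label{eq:remove}
|\tr(P'\alpha_F) - \tr(P'\alpha_{F-v})| \leq \gamma\, \Phi(P)\, Z(F-v) \qquad \text{if } v \in V(F).
\end{equation}
Take a cluster $T \ni v$ of size $t$, and let $\bar\alpha$ be the average of $\alpha_{F-T}$ over $S_{V(F-T)}$. It commutes with $P$, $P'$, $c_T$ and $\bar c_T$, so Lemmas~\ref{lem:average} and~\ref{lem:hooks} give
\[
|\tr(P' c_T \alpha_{F-T})| = |\tr(\bar\alpha P' c_T)| \leq \tr(\bar\alpha P' \bar c_T) \leq \tr(\bar\alpha P \bar c_T) = \tr(P \bar c_T \alpha_{F-T}).
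\]
Each $PP_A^\pm$ occurring in $P\bar c_T$ is an $(F-T)$-projection. By (ii) and then (i) for smaller sets of edges, the last trace is at most
\[
2\varphi(\lfloor t/2 \rfloor)\Phi(P) Z(F-T) \leq 2^t \varphi(\lfloor t/2 \rfloor) \Phi(P) Z(F-v).
\]
Now \eqref{eq:remove} follows from \eqref{eq:polymer} and Lemma~\ref{lem:clusters}. Taking $P = P' = 1$ proves (i), given that $Z(\emptyset) = f^\lambda > 0$ and that $F - v = F$ for $v \notin V(F)$.

For (ii) we use a second induction, on $\sum |A_i|$. If all $|A_i| \leq 10^4$, apply Lemma~\ref{lem:average} to $1 - P$. Otherwise, say $a = |A_1| > 10^4$. Choose $u \in A_1$, let $A = A_1 \setminus u$, and let $O$ be the complement of $A \cup A_2 \cup \cdots \cup A_p$, so that $|O| \geq n/2$. Keeping the same signs, set
\[
P_0 = P^\pm_A P^\pm_{A_2} \cdots P^\pm_{A_p}, \qquad P_v = P^\pm_{A \cup v} P^\pm_{A_2} \cdots P^\pm_{A_p} \quad (v \in O).
\]
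Thus $P = P_u$, and $P_v = \frac1a P_0 \bigl(1 \pm \sum_{w \in A} (w\,v)\bigr) P_0$. Each sum $\sum_{v \in O} (w\,v)$ is conjugate to a Jucys--Murphy element. Its eigenvalues are therefore contents of cells of $\lambda$ \cite{okounkov-vershik}, and its norm is at most $\gamma n$. It follows that
\[
\frac{1}{|O|} \sum_{v \in O} P_v \leq \Bigl(\frac1a + 2\gamma\Bigr) P_0 \leq 3\gamma P_0.
\]
Both sides commute with $S_O$. By Lemma~\ref{lem:average} and the second induction, some $v \in O$ has $\tr(P_v \alpha_F) \leq 3\gamma \Phi(P_0) Z(F)$.

Conjugation by $(u\,v)$ shows that $\tr(P_u \alpha_{F-v}) = \tr(P_v \alpha_{F-v})$. Applying \eqref{eq:remove} to $P_u \leq P_0$ and to $P_v \leq P_0$ (if $v \in V(F)$), and then using (i), we obtain
\[
\tr(P_u \alpha_F) \leq \tr(P_v \alpha_F) + 4\gamma \Phi(P_0) Z(F) \leq 7\gamma \Phi(P_0) Z(F).
\]
Since $\Phi(P) = 10\gamma\, \Phi(P_0)$, this proves (ii).
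\end{proof}

\section{Random colorings} \label{sec:random}

In this section $H$ is any $k$-admissible signed hyperforest with $n \geq k$ vertices, and $k \to \infty$. Fix an integer $r$ and a number $\rho > 0$, and put
\[
\delta = k^{-1/3}, \qquad \text{so that } \delta n \geq n^{2/3}.
\]
The letters $c$ and $C$ denote positive constants depending only on $b$, $r$ and $\rho$, which may change between occurrences. All estimates are uniform in the remaining data.

\subsection{Patterns}
Fix an order on the leaves of each edge. Given a \emph{marking} of $V$ by symbols from a finite set, \emph{reveal} vertices as follows. Reveal all inner vertices. In each edge, reveal the leaves in order, stopping as soon as two of the revealed leaves have different marks. The remaining vertices, including all isolated ones, are \emph{hidden}. The \emph{pattern} $\pi$ is the restriction of the marking to the revealed vertices. Changing the marks of hidden vertices does not change the pattern, and an edge on which the marking is constant is entirely revealed.

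Let $U \subseteq V$ have size $N \geq \rho n$, and let $I$ be a set of $q$ marks, where $2 \leq q \leq r$. Give the vertices outside $U$ fixed marks not in $I$. Let $\QQ$ be the probability measure on colorings $U \to I$ proportional to their weights in $H[U]$. Given the pattern, the hidden vertices of $U$ have independent uniform colors. Let $L$ be the number of these vertices, and let $\cG$ be the event $N - L \leq \delta n$.

Root each component of $H[U]$, so that each edge $e$ has a top vertex $v$ and $s = |e|-1$ \emph{children}. To sample from $\QQ$, color the roots uniformly and process the edges from the top down. Given everything chosen earlier, the colors of the children of $e$ have the law
\begin{equation} \label{eq:broadcast}
(1-\tau_e)\cdot(\text{uniform}) + \tau_e \cdot (\text{all equal to the color of } v), \qquad \tau_e = \frac{-\theta_e}{q^{s} - \theta_e}.
\end{equation}
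This is valid because the normalizing constant $q^s - \theta_e$ does not depend on the color of $v$. We write $\EE_e$ for expectation conditional on these earlier choices.

\begin{lem} \label{lem:runs}
Under $\QQ$, the partitions of the sets $e \cap U$ ($e \in E$) into color classes are independent. The number of revealed leaves of an edge lying in $U$ has second moment $O(1)$. Moreover $\EE(N-L) = O(n/k)$ and $\QQ(\cG) \geq 1 - \ee^{-c\delta n}$.
\end{lem}

\begin{proof}
The sets $e \cap U$ of size at least $2$ form a hyperforest, to which the sampling procedure also applies if we put $\theta = 0$ on the sets with $e \not\subseteq U$. In \eqref{eq:broadcast} the law of the induced partition does not depend on the color of $v$, which gives independence.

List the leaves of $e$ lying in $U$, and let $\run_e$ be the length of the initial monochromatic run. At most $1 + \run_e$ of these leaves are revealed. The coloring of $e \cap U$ has density at most $2$ with respect to the uniform one, so $\QQ(\run_e \geq j) \leq 2^{2-j}$. As $N - L \leq |E| + \sum_e (1 + \run_e)$, we get $\EE \ee^{(N-L)/2} \leq C^{|E|}$. The remaining claims follow from \eqref{eq:count} and the inequalities of Jensen and Markov.
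\end{proof}

\subsection{The color imbalance}
Fix distinct $i, j \in I$. For $v \in U$, let $\sigma_v$ be $1$ if $v$ has color $i$, $-1$ if it has color $j$, and $0$ otherwise. Write
\[
M = \sum_{v \in U} \sigma_v = W + B,
\]
where $W$ is the sum over revealed vertices and $B$ the sum over hidden ones. We decompose $M$ as a martingale, as is usual in the study of broadcasting on trees \cite{kesten-stigum,ekps}. Define numbers $a_v$ from the bottom up by
\[
a_v = 1 + \sum_{e} \tau_e \sum_{u \in e \setminus v} a_u,
\]
where $e$ runs over the edges of $H[U]$ with top vertex $v$. Then
\begin{equation} \label{eq:martingale}
M = \sum_{v \text{ a root}} a_v \sigma_v + \sum_e \Xi_e, \qquad \Xi_e = \sum_{u \in e \setminus v} a_u(\sigma_u - \tau_e \sigma_v), \qquad \EE_e \Xi_e = 0.
\end{equation}
Let $\beta = \max_v \sum_{e \ni v} (|e|-1)\tau_e^2$. For $q = 2$ we have $\beta \leq b$, since $s/(2^s-1)^2 \leq (s+1)4^{-s}$ when $s \geq 3$. For $q \geq 3$ we have $\beta = o(1)$. By Cauchy--Schwarz, $(a_v-1)^2 \leq \beta \sum a_u^2$, summed over the children $u$ of $v$. Summing over $v$ gives $\|a - \mathbf 1\| \leq \sqrt\beta\, \|a\|$ in the Euclidean norm, so
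\begin{equation} \label{eq:KS}
\|a\| \leq \frac{\sqrt N}{1 - \sqrt\beta}.
\end{equation}
Also, $a_v = 1$ for at least $N - |E| \geq N/2$ vertices.

\begin{lem} \label{lem:variance}
$\EE W^2 = O(n)$ if $q = 2$, and $\EE W^2 = o(n)$ if $q \geq 3$.
\end{lem}

\begin{proof}
With sums over the children of $e$, \eqref{eq:broadcast} gives
\[
\EE_e \Xi_e^2 = (1-\tau_e)\frac2q \sum a_u^2 + (\tau_e - \tau_e^2)\sigma_v^2 \Bigl(\sum a_u\Bigr)^2 = \Bigl(\frac2q + o(1)\Bigr) \sum a_u^2.
\]
Hence $\EE M^2 = (2/q + o(1))\|a\|^2$. Conditioning on the pattern gives $\EE M^2 = \EE W^2 + (2/q)\EE L$. Now use \eqref{eq:KS} and Lemma~\ref{lem:runs}.
\end{proof}

\subsection{Two colors}
For the rest of this section $q = 2$. Put $\Psi(h) = \sum_v \log\cosh(ha_v)$.

\begin{lem} \label{lem:transforms}
Uniformly for real $h$,
\[
\log \EE \ee^{hM} = \Psi(h) + o(h^2N), \qquad \EE \ee^{\ii hM} = \prod_v \cos(ha_v) + o(h^2N).
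\]
\end{lem}

\begin{proof}
Fix an edge $e$ with top vertex $v$ and $s$ children $u$. Set $\tau = \tau_e$, $y_u = h\sigma_v a_u$, $Y = \sum y_u$ and $T = \sum y_u^2$, so that $|Y| \leq \sqrt{sT}$ and $|\tau| \leq 2^{1-s}$. It suffices to prove
\[
\log \EE_e \ee^{h\Xi_e} = \sum \log\cosh y_u + o(T), \qquad \EE_e \ee^{\ii h\Xi_e} = \prod \cos y_u + o(T).
\]
Indeed, the main terms and $T$ are not random, so we may integrate out the edges in \eqref{eq:martingale} from last to first and add the errors using \eqref{eq:KS}.

By \eqref{eq:broadcast}, the first error equals
\begin{equation} \label{eq:error}
-\tau Y + \log\bigl(1 + \tau(\ee^{Y'} - 1)\bigr), \qquad Y' = Y - \sum \log\cosh y_u.
\end{equation}
Note that $|Y' - Y| \leq T/2$. If $T \leq s/100$, then $|Y'| \leq s/9$, and Taylor's theorem shows that the logarithm is $\tau Y' + O(|\tau| \ee^{s/9} Y'^2)$. So \eqref{eq:error} is $O(|\tau|\ee^{s/9}sT) = o(T)$. If $T > s/100$, write the logarithm as
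\[
\log \frac{1 - \theta_e x}{1 - \theta_e 2^{-s}}, \qquad x = \prod \frac{\ee^{y_u}}{2\cosh y_u} \in (0,1).
\]
We have $1 - x \geq \frac12 \ee^{-2|y_u|}$ for each $u$, and some $|y_u|$ is at most $\sqrt{T/s}$. So \eqref{eq:error} is $O(|\tau|\sqrt{sT} + 1 + \sqrt{T/s}) = O(T/s) = o(T)$.

For the second estimate let $P = \prod \cos y_u$, so that $|1-P| \leq \min(T, \sqrt T)$. Then
\[
\EE_e \ee^{\ii h \Xi_e} = \bigl[(1-\tau)\ee^{-\ii\tau Y} + \tau \ee^{\ii(1-\tau)Y}\bigr] + (P-1)(1-\tau)\ee^{-\ii\tau Y}.
\]
The bracket is $1 + O(|\tau|Y^2)$, and the other term is $(P-1)\bigl(1 + O(|\tau|(1+|Y|))\bigr)$. The total is $P + O(|\tau|sT)$.
\end{proof}

The next lemma is the source of the sharp constant. We write $\hat p$ for the characteristic function of a probability density $p$.

\begin{lem} \label{lem:logconcave}
There is an even, positive, smooth probability density $p$, depending only on the rooted hyperforest $H[U]$, such that $(\log p)'' \leq -c$, $|\hat p(t)| \leq \ee^{-t^2/4}$, and $\EE \ee^{\ii tM/\sqrt N} = \hat p(t) + o(1)$ for each fixed $t$.
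\end{lem}

\begin{proof}
Call $v$ \emph{big} if $|a_v| > k^{-1/4}\sqrt N$, a bound which tends to infinity, and \emph{small} otherwise. Let $S$ be the sum of $a_v^2$ over the small vertices, so $N/2 \leq S \leq CN$. Let $p$ be the density of a centered Gaussian of variance $S/N$ plus independent symmetric terms $\pm a_v/\sqrt N$, one for each big $v$. The claims about $\hat p$ follow from Lemma~\ref{lem:transforms} by expanding the cosines of the small vertices.

For big $v$, let $S_v$ be the sum of $a_u^2$ over the small children of $v$. By \eqref{eq:KS}, the sum of $|a_u|$ over all big $u$ is $O(k^{1/4}\sqrt N)$. Therefore
\[
|a_v| \leq 1 + \sqrt{bS_v} + O(2^{-k}k^{1/4}\sqrt N),
\]
and so $a_v^2 \leq b'S_v$ for large $k$, where $b' = (1+b)/2 < 1$. A centered Gaussian of variance $S_v/N$ plus $\pm a_v/\sqrt N$ has density proportional to
\[
\ee^{-Nx^2/2S_v} \cosh(\sqrt N a_v x/S_v).
\]
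The logarithm of this has second derivative at most $-(1-b')N/S_v$. Distinct vertices have distinct children, so $p$ is the convolution of these densities with a Gaussian of variance $(S - \sum S_v)/N \geq 0$.

If $(\log p_1)'' \leq -1/t_1$ and $(\log p_2)'' \leq -1/t_2$, then $p_1(y)p_2(x-y)\ee^{x^2/2(t_1+t_2)}$ is log-concave in $(x,y)$. Marginals of log-concave functions are log-concave \cite{prekopa}, so $(\log (p_1 * p_2))'' \leq -1/(t_1+t_2)$. Hence $(\log p)'' \leq -(1-b')N/S$.
\end{proof}

\begin{lem} \label{lem:conditioned}
Let $g \equiv N \pmod 2$ and $|g| \leq k^{-1/4}n$.
\begin{enumerate}[(a)]
\item $\QQ\bigl(\cG,\ |B| \geq x(|g| + \sqrt N) \bigm| M = g\bigr) \leq C\ee^{-cx^2}$ for all $x \geq 0$.
\item If $g/\sqrt N \to \infty$, then $\QQ\bigl(\cG,\ B \notin [cg, Cg] \bigm| M = g\bigr) \to 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $y = g - W$ is determined by the pattern, and $M = g$ exactly when $B = y$. On $\cG$ we have $y = o(N)$ and $L = (1+o(1))N$, so Stirling's formula gives
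\begin{equation} \label{eq:binomial}
\QQ(M = g \mid \pi) = N^{-1/2} \exp\bigl(-(1+o(1))y^2/2N + O(1)\bigr).
\end{equation}
With probability at least $1/2$, both $\cG$ and $|W| \leq C\sqrt N$ hold. Thus $\QQ(M = g) \geq cN^{-1/2}\ee^{-Cg^2/N}$. Dividing \eqref{eq:binomial} by this bound proves (a) for $x$ larger than a constant, which suffices.

For (b), note that $\Psi'' \leq CN$, and that $\frac N2 \tanh h \leq \Psi'(h) \leq CNh$ for $h \geq 0$. Choose $h$ with $\Psi'(h) = g$. Then $cg \leq hN \leq Cg$, so $h \to 0$, $h^2N \to \infty$ and $h^2N = o(\delta n)$. Let $\QQ_h$ be the probability measure proportional to $\ee^{hM}\QQ$. Conditioned on $M = g$, it agrees with $\QQ$.

For fixed $\varepsilon, t > 0$, Markov's inequality for $\ee^{\pm th(M-g)}$ and Lemma~\ref{lem:transforms} give
\[
\QQ_h(|M-g| \geq \varepsilon hN) \leq 2\exp\bigl((Ct^2 - \varepsilon t + o(1))h^2N\bigr),
\]
which tends to $0$ if $t$ is small. Since $\EE\ee^{hM} \geq 1$, Cauchy--Schwarz and Lemma~\ref{lem:runs} give $1 - \QQ_h(\cG) \leq (\ee^{-c\delta n}\, \EE \ee^{2hM})^{1/2} \to 0$. Given $\pi$, the hidden $\sigma_v$ are independent under $\QQ_h$, with mean $\tanh h$. Hence $B/hN \to 1$, and therefore $y/hN \to 1$, in $\QQ_h$-probability.

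Multiplying \eqref{eq:binomial} by $\ee^{hy}/\cosh^L h$, we find on $\cG$ that
\[
\QQ_h(M = g \mid \pi) = N^{-1/2} \exp\bigl(-(y-hN)^2/2N + o(y^2/N + h^2N)\bigr).
\]
So $\QQ_h(M = g) \geq N^{-1/2}\ee^{-o(h^2N)}$, whereas patterns in $\cG$ with $|y - hN| \geq hN/2$ contribute at most $N^{-1/2}\ee^{-h^2N/10}$ to this probability.
\end{proof}

\section{Shapes with long rows} \label{sec:long}

\begin{prop} \label{prop:long}
If $k$ is large, $H$ is critical and $k$-admissible, and $\gamma n \leq \lambda_1 \leq 3n/4$, then $[s_\lambda]X_H > 0$.
\end{prop}

Suppose not, and take a sequence of counterexamples with $k \to \infty$. We suppress the index of the sequence, and allow constants to depend on the sequence as a whole. After passing to a subsequence, there are $\rho > 0$ and a fixed $r \leq 1/\gamma$ such that
\[
\lambda_i = (\rho + o(1))n \quad (i \leq r), \qquad \lambda_r - \lambda_{r+1} \geq cn.
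\]
Put $\mu = (\lambda_{r+1}, \lambda_{r+2}, \ldots)$, $m = |\mu|$, $R = \binom r2$, and $\ell_i = \lambda_i + r - i$ for $i \leq r$.

Passing to a further subsequence, divide $[r]$ into intervals, called \emph{blocks}, so that $|\ell_i - \ell_j|/\sqrt n$ is bounded for $i,j$ in the same block and tends to infinity otherwise. Factor $\Delta(z) = \prod_{i<j\leq r}(z_i - z_j)$ as $\Din(z)\Dout(z)$, where $\Din$ contains the factors with $i,j$ in the same block, and let $d_0 = \deg \Din$. Let $\cV \subseteq \CC^r$ be the space of vectors summing to zero on each block. Write
\[
\ell = \bar\ell + \sqrt n\, \zeta^0,
\]
where $\bar\ell$ is constant on blocks and $\zeta^0 \in \cV$. The vectors $\zeta^0$ are bounded.

\subsection{An expansion over patterns}
We use the marks $1, \ldots, r, *$. For a pattern $\pi$, let $J$ be the number of revealed vertices, $w_i$ the number of them marked $i$, and $D$ the set of those marked $*$. Let $\wt_0(\pi)$ be the product of $1-\theta_e$ over the edges with a constant mark in $[r]$. Color $H$ using variables $x_1, \ldots, x_r$ and $y_1, \ldots, y_n$, and give all the $y$ colors the mark $*$. Sorting colorings by pattern gives
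\begin{equation} \label{eq:patterns}
X_H(x,y) = \sum_\pi \wt_0(\pi)\, x^w\, X_{H[D]}(y)\, p_1(x,y)^{n-J}.
\end{equation}
For a partition $\nu$ of size at most $n$, define the entire function
\begin{equation} \label{eq:psi}
\psi_\nu(t) = \frac{\prod_{j=1}^n (t - \nu_j + j)}{\Gamma(t+n+1)} = \frac{1}{\Gamma(t+1)} \prod_{\square \in \nu} \frac{t - \ct(\square)}{t - \ct(\square) + 1},
\end{equation}
where the content $\ct$ is column index minus row index. For $|D| \leq m$ put
\[
\wt(\pi) = \wt_0(\pi)\, [s_\mu]\bigl(p_1^{m-|D|} X_{H[D]}\bigr).
\]
Criticality and \eqref{eq:crude} give $0 \leq \wt(\pi) \leq 2^{|E|}f^\mu$.

\begin{lem} \label{lem:expansion}
We have $[s_\lambda]X_H = \sum_\pi G_\pi(\ell)$, summed over patterns with $|D| \leq m$, where
\[
G_\pi(\xi) = \wt(\pi) \frac{(n-J)!}{(m-|D|)!}\, \Delta(\xi - w)\, \Avg_\nu \prod_{i=1}^r \psi_\nu(\xi_i - w_i).
\]
Here $\Avg_\nu$ is an average over $\nu \subseteq \mu$ with $|\mu/\nu| = |D|$, with nonnegative weights depending only on $D$.
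\end{lem}

\begin{proof}
Let $\Delta$ also denote the Vandermonde product in any number of variables. If $\alpha$ has nonnegative entries and the right sum, the coefficient of the monomial with exponent $\alpha$ in $\Delta\, p_1^{n-J}$ is $(n-J)!\,\Delta(\alpha)/\prod \alpha_i!$. This is Frobenius's formula for $f^\lambda$, extended by antisymmetry. Separating the $x$ and $y$ variables, the coefficient of $\prod x_i^{z_i+n}$ in $\Delta(x,y)\,p_1(x,y)^{n-J}$ is
\[
(n-J)!\, \Delta(z) \sum_{\nu} \frac{f^\nu}{|\nu|!}\, \Delta(y)\, s_\nu(y) \prod_{i=1}^r \psi_\nu(z_i), \qquad |\nu| = n - J + R - \sum z_i,
\]
for any integers $z_i$. Multiply \eqref{eq:patterns} by $\Delta(x,y)$, and take the coefficient of $\prod x_i^{\ell_i+n} \prod y_j^{\mu_j+n-j}$. This gives the stated formula, with weights proportional to $f^\nu [s_\mu](s_\nu X_{H[D]})$. These are nonnegative by criticality, and their sum is $[s_\mu](p_1^{m-|D|}X_{H[D]})$. (If they all vanish, then $G_\pi = 0$.)
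\end{proof}

Let $H^+$ be $H$ together with $R$ new isolated vertices. A \emph{type} is an integer vector $\xi \in \ell + \cV$ with $\xi - \ell = O(\sqrt n)$. A marking of $H^+$ has type $\xi$ if it uses each mark $i$ exactly $\xi_i$ times, and so uses $*$ exactly $m$ times. Give such a marking the weight $\wt(\pi)$ of its pattern. Let $Z_\xi$ be the total weight, and let $\PP_\xi$ and $\EE_\xi$ be the associated probability and expectation. The vector
\[
z = \xi - w
\]
counts the hidden vertices with each mark in $[r]$. The number of markings of type $\xi$ with pattern $\pi$ is the multinomial coefficient $\mult(z, m-|D|)$ with the indicated lower entries.

Call $\pi$ \emph{good} if $J \leq \delta n$, and \emph{bad} otherwise.

\begin{lem} \label{lem:bad}
For any type $\xi$ we have $Z_\xi > 0$, $\PP_\xi(\text{bad}) \leq \ee^{-c\delta n}$, and $\sum_{\pi \text{ bad}} |G_\pi(\xi)| \leq \ee^{-c\delta n} Z_\xi$.
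\end{lem}

\begin{proof}
Choose two vertices in each edge, taking its first two leaves if it has two. These pairs form a forest. Color this forest properly with the marks $1,2$ if $r \geq 2$, and with $1,*$ if $r = 1$, in which case $m \geq n/4$. The resulting pattern has $J \leq 3|E|$ and weight $f^\mu$. Hence
\begin{equation} \label{eq:Zlower}
Z_\xi \geq c^{3|E|} f^\mu \mult(\xi, m) = \ee^{-o(\delta n)} f^\mu \mult(\xi, m).
\end{equation}

If $\nu$ has Frobenius coordinates $(a_j \mid a'_j)$, the last product in \eqref{eq:psi} telescopes to $\prod_j (t - a_j)/(t + a'_j + 1)$. This has at most $\sqrt n$ factors and only simple poles. At a negative integer $t$, the function $1/\Gamma(t+1)$ vanishes and has derivative $\pm(|t|-1)!$. So for integers $t$ with $|t| \leq 2n$,
\[
|\psi_\nu(t)| \leq (3n)^{\sqrt n}/t! \quad (t \geq 0), \qquad |\psi_\nu(t)| \leq (3n)^{\sqrt n}\, |t|! \quad (t < 0).
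\]
Let $z_i^+ = \max(z_i, 0)$. Since $\sum z_i + m - |D| = n - J + R$, we have $(n-J)! \prod_{z_i<0} |z_i|! \leq (\sum z_i^+ + m - |D|)!$. Therefore both $|G_\pi(\xi)|$ and $Z_\xi \PP_\xi(\pi)$ are at most
\[
\ee^{o(\delta n)} f^\mu \mult(z^+, m - |D|).
\]

If $\pi$ is bad, then $(z^+, m-|D|)$ is obtained from $(\xi,m)$ by lowering an entry by one more than $\delta n$ times. No such step increases the multinomial coefficient. Each of the first $\lceil \delta n \rceil$ steps multiplies it by at most $1 - \gamma/2$, because every entry is at most $(1 - \gamma + o(1))n$. Finally, by \eqref{eq:count} the number of patterns is at most
\[
(r+1)^{|E|} \prod_e (r+1)^2 |e| = \exp(O(n \log k/k)) = \ee^{o(\delta n)}.
\]
Comparison with \eqref{eq:Zlower} proves the lemma.
\end{proof}

Let $G = \sum_{\pi \text{ good}} G_\pi$. This is an entire function on $\CC^r$. It is antisymmetric, because permuting the marks $1, \ldots, r$ permutes the good patterns.

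Let $\xi$ be a type, let $u \in \cV$ with $u = O(\sqrt n)$, and let $\pi$ be good. Each $t = z_i + u_i$ equals $\lambda_1 + o(n)$, and its real part exceeds every content of $\mu$ by at least $cn$. As $|\mu/\nu| \leq \delta n$, taking logarithms in \eqref{eq:psi} gives
\[
\Gamma(t+1)\psi_\nu(t) = (1+o(1))\Pi, \qquad \Pi = \prod_{\square \in \mu} \frac{\lambda_1 - \ct(\square)}{\lambda_1 - \ct(\square) + 1} \geq c.
\]
With $K = \Pi^r n^{-R}$, we conclude that
\begin{equation} \label{eq:expectation}
G(\xi + u) = K Z_\xi\, \EE_\xi\Bigl[ \mathbf 1_{\text{good}}\, (1+o(1))\, \Delta(z+u) \prod_{i=1}^r \frac{\Gamma(z_i+1)}{\Gamma(z_i+u_i+1)} \Bigr],
\end{equation}
where the $o(1)$ is uniform in $\pi$.

\subsection{The expected Vandermonde determinant}
For $i < j$, put $Y_{ij} = |z_i - z_j|/(\ell_i - \ell_j + \sqrt n)$.

\begin{lem} \label{lem:moments}
For any type $\xi$ and fixed $t$, we have $\EE_\xi \ee^{tY_{ij}} = O(1)$. Moreover $c \leq \Dout(z)/\Dout(\ell) \leq C$ with $\PP_\xi$-probability $1-o(1)$, where $c$ and $C$ do not depend on $\xi$.
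\end{lem}

\begin{proof}
Since $Y_{ij} = O(\sqrt n) = o(\delta n)$, Lemma~\ref{lem:bad} lets us ignore bad patterns. Let $g = \xi_i - \xi_j$. If $|g| > k^{-1/4}n$, then $z_i - z_j = (1+o(1))g$ for every good pattern.

Otherwise, condition on the set $U$ of vertices marked $i$ or $j$, and on all other marks. The Schur coefficient in $\wt(\pi)$ is then fixed, as it equals $[s_\mu]X_{H^+[U_*]}$ for the set $U_*$ of all vertices marked $*$. So the conditional law is the measure $\QQ(\,\cdot \mid M = g)$ of Section~\ref{sec:random} for $H^+$, with $B = z_i - z_j$. Good patterns lie in $\cG$, and both claims follow from Lemma~\ref{lem:conditioned}.
\end{proof}

\begin{lem} \label{lem:generic}
Fix a real $\zeta \in \cV$ which is strictly decreasing on each block, and take types $\xi = \bar\ell + \sqrt n\, \zeta + O(1)$. Then
\[
\EE_\xi \Delta(z) \geq \bigl(c\,\Din(\zeta) - o(1)\bigr)\, n^{d_0/2} \Dout(\ell),
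\]
where $c$ does not depend on $\zeta$.
\end{lem}

\begin{proof}
For each block $I$, let $U_I$ be the set of vertices with marks in $I$. Its size is $N_I = (|I|\rho + o(1))n$. Condition on the family $\cU = (U_I)$. Let $\QQ$ be the product over blocks of the measures of Section~\ref{sec:random}, a one-element block contributing no randomness, and write $\EE$ for expectation under $\QQ$. Then $\PP_\xi(\,\cdot \mid \cU) = \QQ(\,\cdot \mid \text{type } \xi)$. Let $\cG$ be the intersection of the events $\cG$ for the blocks with at least two elements. By Lemma~\ref{lem:runs}, its complement has probability smaller than any power of $n$. All estimates below are uniform in $\cU$.

\emph{Step 1: conditioning on the type.} Let $\tilde w$ and $\tilde z$ be the orthogonal projections of $w/\sqrt n$ and $z/\sqrt n$ to $\cV$, so $\tilde z = \zeta - \tilde w + o(1)$. Given $\pi \in \cG$, the hidden color counts in the blocks are independent multinomial vectors, with each entry of mean $(\rho+o(1))n$. Stirling's formula gives
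\begin{equation} \label{eq:local}
\QQ(\text{type } \xi \mid \pi) = (1+o(1))\, \eta\, \exp\bigl(-(1+o(1))|\tilde z|^2/2\rho\bigr),
\end{equation}
where $\eta$ is a constant multiple of $n^{-(\dim \cV)/2}$. Put $\phi(x) = \ee^{-|x|^2/2\rho}$. By Lemma~\ref{lem:variance}, $\EE|\tilde w|^2 = O(1)$, so $\EE\phi(\zeta - \tilde w)$ is bounded away from $0$. Therefore
\begin{equation} \label{eq:ratio}
\EE_\xi\bigl[\Din(z/\sqrt n) \bigm| \cU\bigr] = \frac{\EE\bigl[\Din(\zeta - \tilde w)\,\phi(\zeta - \tilde w)\bigr]}{\EE\, \phi(\zeta - \tilde w)} + o(1).
\end{equation}
It also follows from \eqref{eq:local} that a set of patterns of $\QQ$-probability $o(1)$ still has probability $o(1)$ after conditioning on the type.

\emph{Step 2: factors within blocks.} We show that \eqref{eq:ratio} is at least $c\,\Din(\zeta) - o(1)$. On a block with at least three elements, $\tilde w \to 0$ in probability by Lemma~\ref{lem:variance}. Such a block therefore contributes its own factors of $\Din(\zeta)$.

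For each block $I = \{i,i+1\}$, write $M_I = W_I + B_I$ as in Section~\ref{sec:random}, and put $\tilde W_I = W_I/\sqrt{N_I}$ and $x_I = (\zeta_i - \zeta_{i+1})/\sqrt{2\rho} > 0$. Up to a positive constant factor and an error $o(1)$, these blocks together contribute
\begin{equation} \label{eq:pairs}
\frac{\EE \prod_I (x_I - \tilde W_I)\, \ee^{-(x_I - \tilde W_I)^2/2}}{\EE \prod_I \ee^{-(x_I - \tilde W_I)^2/2}} = \frac{\bigl(\prod_I (-\partial_I)\bigr) f(x)}{f(x)}.
\end{equation}
Here $f$ is the density of the sum of $(\tilde W_I)$ and an independent standard Gaussian vector, and $f(x)$ is bounded away from $0$.

Given $\pi \in \cG$, the $B_I$ are independent sums of $(1+o(1))N_I$ uniform signs. Hence for each fixed vector $t$,
\[
\hat f(t) = \EE \exp\Bigl(\ii \sum_I t_I M_I/\sqrt{N_I}\Bigr) + o(1) = \prod_I \hat p_I(t_I) + o(1),
\]
where we used the independence of the $M_I$, and $p_I$ comes from Lemma~\ref{lem:logconcave}. Both $|\hat f(t)|$ and $\prod |\hat p_I(t_I)|$ are at most $\ee^{-|t|^2/4}$. By Fourier inversion and dominated convergence, $f$ and its mixed derivative differ by $o(1)$ from those of $\prod p_I$. So \eqref{eq:pairs} equals $\prod_I \bigl(-(\log p_I)'(x_I)\bigr) + o(1)$. Each factor is at least $cx_I$, since $p_I$ is even and $(\log p_I)'' \leq -c$.

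\emph{Step 3: factors between blocks.} Let $L_I = \sum_{i \in I} z_i$, the number of hidden vertices in $U_I$. Given $\cU$, the set of revealed leaves of an edge $e$ depends only on the partitions of the sets $e \cap U_{I'}$ into color classes. By Lemma~\ref{lem:runs}, $L_I$ is therefore a constant minus a sum of $|E|$ variables which are independent under $\QQ$ and have bounded variance. (If $|I| = 1$, the summand for $e$ is constant when the first leaf of $e$ is in $U_I$, and is $0$ or $1$ otherwise.) Thus $(L_I - \EE L_I)/\sqrt n \to 0$ in $\QQ$-probability, and by Step 1 also in $\PP_\xi$-probability.

By Lemma~\ref{lem:moments}, $(z_i - L_I/|I|)/\sqrt n$ is bounded in probability for $i \in I$. The gaps between blocks are much larger than $\sqrt n$, so there is a function $Y$ of $\cU$ alone such that $\Dout(z)/\Dout(\ell) - Y \to 0$ in $\PP_\xi$-probability. By the second part of Lemma~\ref{lem:moments} we may take $c \leq Y \leq C$. The first part bounds all the relevant moments, so
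\[
\frac{\EE_\xi \Delta(z)}{n^{d_0/2}\Dout(\ell)} = \EE_\xi\Bigl[ Y\, \EE_\xi\bigl[\Din(z/\sqrt n) \bigm| \cU\bigr] \Bigr] + o(1).
\]
Step 2 now completes the proof.
\end{proof}

\subsection{Nearly equal rows}
We cannot simply take $\zeta = \zeta^0$ in Lemma~\ref{lem:generic}, because $\Din(\zeta^0)$ may tend to $0$, as it does when $\lambda$ is a rectangle. The antisymmetry of $G$ gets around this.

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Consider the sequence of entire functions
\[
g(\zeta) = \frac{G(\bar\ell + \sqrt n\, \zeta)}{K Z_\ell\, n^{d_0/2} \Dout(\ell)} \qquad (\zeta \in \cV).
\]
Take $\xi = \ell$ and $u = \sqrt n(\zeta - \zeta^0)$ in \eqref{eq:expectation}, with $\zeta$ in a bounded set. Since $u$ sums to zero on each block, Stirling's formula gives, for good patterns,
\begin{equation} \label{eq:gamma}
\log \prod_i \frac{\Gamma(z_i+1)}{\Gamma(z_i+u_i+1)} = -\sum_i u_i \log z_i + O(1) = O\Bigl(1 + \sum_{i<j} Y_{ij}\Bigr).
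\end{equation}
Also $|\Delta(z+u)| = O\bigl(n^{d_0/2}\Dout(\ell) \prod (1+Y_{ij})\bigr)$. By Lemma~\ref{lem:moments} and H\"older's inequality, the functions $g$ are uniformly bounded on bounded sets. By Montel's theorem we may assume that they converge locally uniformly to an entire function $g_\infty$.

Each $g$ is antisymmetric under permutations within blocks, so $g/\Din$ is entire. Moreover $g/\Din \to g_\infty/\Din$ locally uniformly. To see this, divide by one linear factor at a time, and apply Cauchy's formula on circles transverse to its zero set.

Let $\Omega$ be the set of real vectors in $\cV$ which are strictly decreasing on each block and lie in a fixed open ball containing all the $\zeta^0$. Let $\zeta \in \Omega$, and take $\xi$ as in Lemma~\ref{lem:generic}. With $u = \xi - \ell$, comparing multinomial coefficients and using \eqref{eq:gamma} gives
\[
Z_\xi \geq Z_\ell\, \EE_\ell\Bigl[\mathbf 1_{\text{good}} \prod_i \frac{z_i!}{(z_i+u_i)!}\Bigr] \geq cZ_\ell,
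\]
with $c$ independent of $\zeta \in \Omega$. Now apply \eqref{eq:expectation} to $\xi$ with zero shift, together with Lemmas~\ref{lem:bad}, \ref{lem:moments} and~\ref{lem:generic}. In the limit we get $g_\infty(\zeta) \geq c\,\Din(\zeta)$ throughout $\Omega$.

By uniform convergence of the quotients, $g(\zeta^0) \geq \frac c2 \Din(\zeta^0)$ far enough along the sequence. Since $n^{d_0/2}\Din(\zeta^0)\Dout(\ell) = \Delta(\ell) \geq 1$, this implies $G(\ell) \geq cn^{-R}Z_\ell$. Lemmas~\ref{lem:expansion} and~\ref{lem:bad} give
\[
[s_\lambda]X_H \geq \bigl(cn^{-R} - \ee^{-c\delta n}\bigr) Z_\ell > 0,
\]
contradicting the choice of the sequence.
\end{proof}

The three ranges of $\lambda$ now combine to give Theorem~\ref{thm:main}(a).

\begin{thm} \label{thm:signed}
For large $k$, every $k$-admissible signed hyperforest is Schur positive.
\end{thm}

\begin{proof}
Otherwise there are a critical $k$-admissible $H$ and a partition $\lambda$ with $[s_\lambda]X_H < 0$. The change of signs induced by $\omega$ preserves criticality and transposes $\lambda$, so we may assume $\lambda_1 \geq \lambda_1'$. One of Propositions~\ref{prop:dominant}, \ref{prop:short} and~\ref{prop:long} then gives a contradiction.
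\end{proof}

\section{Beyond the threshold}

\subsection{Stars}
We now prove Theorem~\ref{thm:main}(b). Since $s4^{1-s}$ decreases for $s \geq 2$, parts (a) and (b) together give the asymptotic formula for $d(k)$.

\begin{prop} \label{prop:star}
Fix $b > 1$. Let $H$ consist of $\lfloor b4^{k-1}/k \rfloor$ edges of size $k$ which share one vertex and are otherwise disjoint. For large $k$, $H$ is not Schur positive.
\end{prop}

\begin{proof}
Let $M$ be the sum of the colors in a uniformly random proper coloring by $\pm 1$. Given that the center has color $1$, the sums over the leaves of the different edges are independent. Each is bounded by $k = o(\sqrt n)$, and has mean $-(k-1)/(2^{k-1}-1)$ and variance $(1+o(1))k$. By the central limit theorem, $M/\sqrt n$ converges in law to the equal mixture of the Gaussians with variance $1$ and means $\pm\sqrt b$. Its density is proportional to $\ee^{-x^2/2}\cosh(\sqrt b\, x)$, which is strictly increasing on some interval $[0,2\varepsilon]$.

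Let $m_j$ be the coefficient of $x_1^{n-j}x_2^j$ in $X_H$. Then $[s_{(n-j,j)}]X_H = m_j - m_{j-1}$ for $j \leq n/2$. If these were all nonnegative for infinitely many $k$, the limit law would give $[0,\varepsilon]$ at least as much mass as $[\varepsilon,2\varepsilon]$, which it does not.
\end{proof}

\begin{rem}
Acyclicity is also needed, even for degree $2$ and arbitrarily large edges. Take three edges of sizes $n_1, n_2, n_3$ meeting pairwise in three distinct single vertices. The power sum expansion gives
\[
[s_{(1^n)}]X_H = \prod_{i=1}^3 \bigl(1 + (-1)^{n_i}\bigr) - 2(-1)^{n_1+n_2+n_3},
\]
which equals $-2$ when exactly two of the sizes are odd.
\end{rem}

\subsection{Fundamental quasisymmetric functions} \label{subsec:F}
Given an ordering $o = (v_1, \ldots, v_s)$ of an edge and a set $S \subseteq [s-1]$, let $A(o,S)$ be the set of colorings with $\kappa(v_1) \leq \cdots \leq \kappa(v_s)$ and $\kappa(v_i) < \kappa(v_{i+1})$ for $i \in S$. On a single edge its generating function is the fundamental quasisymmetric function $F_S$.

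Taylor \cite{taylor} showed that Theorem~\ref{thm:F} follows if the nonconstant colorings of each edge can be partitioned into sets $A(o,S)$, and found such a partition for prime $s$. We keep his gluing argument, and observe that a fractional partition suffices and always exists.

\begin{proof}[Proof of Theorem~\ref{thm:F}]
The function $p_1^s - p_s$ is Schur positive because $|\chi^\nu| \leq f^\nu$. So $p_1^s - p_s = \sum_S c_S F_S$ with all $c_S \geq 0$.

Let $\kappa$ be a coloring of an edge of size $s$. Let the composition $\alpha$ list its color multiplicities in increasing order of color, and let $S(\alpha) \subseteq [s-1]$ be the set of partial sums of $\alpha$ less than $s$. Then $\kappa$ lies in $A(o,S)$ for exactly $\prod \alpha_i!$ orderings $o$ if $S \subseteq S(\alpha)$, and for none otherwise. The sum $\sum_{S \subseteq S(\alpha)} c_S$ is the coefficient of $x^\alpha$ in $p_1^s - p_s$. This is $s!/\prod \alpha_i!$ if $\kappa$ is nonconstant, and $0$ if it is constant. Thus
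\[
\mathbf 1[\kappa \text{ is nonconstant}] = \frac{1}{s!} \sum_{o,S} c_S\, \mathbf 1[\kappa \in A(o,S)].
\]

Multiply these identities over the edges of $H$. This writes $X_H$ as a nonnegative combination of generating functions of colorings which satisfy one condition $A(o,S)$ on each edge. The paths $v_1 \to \cdots \to v_s$ together form an oriented forest, which is the Hasse diagram of a poset $P$. As a forest has no cycles, we can label $P$ so that the labels decrease along the strict inequalities and increase along the weak ones. The colorings in question are then the $P$-partitions for this labeling. Their generating function is a sum of fundamental quasisymmetric functions, one for each linear extension of $P$ \cite[\S7.19]{ec2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{erdos-lovasz} P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

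\bibitem{ekps} W.~Evans, C.~Kenyon, Y.~Peres and L.~J. Schulman, Broadcasting on trees and the Ising model, \emph{Ann. Appl. Probab.} 10 (2000), 410--433.

\bibitem{gasharov} V.~Gasharov, Incomparability graphs of $(3+1)$-free posets are $s$-positive, \emph{Discrete Math.} 157 (1996), 193--197.

\bibitem{hikita} T.~Hikita, A proof of the Stanley--Stembridge conjecture, arXiv:2410.12758.

\bibitem{kesten-stigum} H.~Kesten and B.~P. Stigum, Additional limit theorems for indecomposable multidimensional Galton--Watson processes, \emph{Ann. Math. Statist.} 37 (1966), 1463--1481.

\bibitem{macdonald} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{matherne-morales} J.~P. Matherne and A.~H. Morales, Chromatic symmetric functions of claw-free graphs are not Schur positive, arXiv:2607.21508.

\bibitem{okounkov-vershik} A.~Okounkov and A.~Vershik, A new approach to representation theory of symmetric groups, \emph{Selecta Math. (N.S.)} 2 (1996), 581--605.

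\bibitem{pawlowski} B.~Pawlowski, Chromatic symmetric functions via the group algebra of $S_n$, \emph{Algebr. Comb.} 5 (2022), 1--20; arXiv:1802.05470.

\bibitem{prajapati} J.~Prajapati, A counterexample to the claw-free Schur-positivity conjecture, arXiv:2607.26364.

\bibitem{prekopa} A.~Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{scott-sokal} A.~D. Scott and A.~D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, \emph{J. Stat. Phys.} 118 (2005), 1151--1261.

\bibitem{stanley1} R.~P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\bibitem{stanley2} R.~P. Stanley, Graph colorings and related symmetric functions: ideas and applications, \emph{Discrete Math.} 193 (1998), 267--286.

\bibitem{ec2} R.~P. Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

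\bibitem{taylor} J.~Taylor, Chromatic symmetric functions of hypertrees, \emph{Electron. J. Combin.} 24(2) (2017), P2.2.

\bibitem{wang-wang} D.~G.~L. Wang and W.~Z.~Y. Wang, Schur positivity of three-legged spiders, arXiv:2610.03464.

\end{thebibliography}

\end{document}
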